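\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{A criterion for the ratio test and for logical limit laws
in expansive multisets and selections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $c_n$ count the multisets of size $n$ built from $a_j$ types of
components of size $j$, and put $\lambda_j=a_jy^{-j}$, where $y>1$.
Suppose that $\lambda_j$ is polynomially bounded and that its sum over
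$(x,2x]$ grows faster than $\log\log x$. No regularity is assumed, and most
of the $\lambda_j$ may vanish. We prove that the first order limit law, the
monadic second order limit law and the ratio test $c_n/c_{n+1}\to 1/y$ are
each equivalent to the divergence of $\sum_j\lambda_j\|j\theta\|^2$ for all
$0<\theta<1$. The order $\log\log x$ is best possible. The polynomial bound
can be replaced by a much weaker one, which is also sharp.

The ratio theorem extends to assemblies and selections. In particular it
gives an analogue, for partitions into distinct parts, of the ratio theorem
of Bateman and Erd\H{o}s. The proof applies Khintchine's method at a random
stopping point, and it covers cases in which the sum in the usual
representation of $c_n$ is not asymptotically normal.
\end{abstract}

\section{Summary and historical remarks}

Suppose that there are $a_j$ types of indecomposable components of size $j$,
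$j\ge1$. A \emph{multiset} is a finite unordered collection of components,
and a \emph{selection} is a multiset in which no type is repeated. We write
$c_n$ for the number of structures of total size $n$. \emph{Assemblies} are
the labelled counterpart of multisets; for them $j!\,a_j$ and $n!\,c_n$ count
the labelled components and structures. In the three cases $\sum_nc_nx^n$
equals, respectively (see \cite{ABT}),
\[
\prod_{j\ge1}(1-x^j)^{-a_j},\qquad \prod_{j\ge1}(1+x^j)^{a_j},\qquad
\exp\Big(\sum_{j\ge1}a_jx^j\Big).
\]
Throughout, $y$ is a fixed number, with $y>1$ for multisets, $y\ge1$ for
selections and $y>0$ for assemblies. We put
\[
\lambda_j=a_jy^{-j},\qquad u_n=c_ny^{-n}.
\]
The \emph{ratio test} is the assertion that $c_n>0$ for large $n$ and
$c_n/c_{n+1}\to1/y$.

The three cases admit a common description. Let $F(t)=\sum_kf_kt^k$ be
$(1-t)^{-1}$, $1+t$ or $e^t$, according to the case. Let $\cP$ be the set of
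component types. A type $p$ has a size $|p|$ and a weight $w_p=y^{-|p|}$. For
assemblies the weight is $y^{-|p|}/|{\rm Aut}\,p|$, and a type of weight
greater than $1$ is split into finitely many types of weight at most $1$.
(In the same way, an assembly may have arbitrary real $a_j\ge 0$.) Then
$0<w_p\le1$, the types of size $j$ have total weight $\lambda_j$, and
\[
g(z):=\sum_{n\ge0}u_nz^n=\prod_{p\in\cP}F(w_pz^{|p|}).
\]
A \emph{configuration} is a finitely supported vector $\eta=(\eta_p)$ of
multiplicities. Its size is $|\eta|=\sum_p|p|\eta_p$ and its weight is
$w(\eta)=\prod_pf_{\eta_p}w_p^{\eta_p}$. A uniformly chosen structure of size
$n$ has configuration $\eta$ with probability $\mu_n(\eta)=w(\eta)/u_n$.
Since $f_k\le f_{k-1}$, we have
\begin{equation}\label{remove}
w(\eta)\le w_p\,w(\eta')\quad\mbox{if $\eta'$ is $\eta$ with one copy of $p$
removed.}
\end{equation}
For $\sigma\ge0$ put $t_p=w_pe^{-\sigma|p|}$, and let $Z_p$, $p\in\cP$, be
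independent with $\BP_\sigma(Z_p=k)=f_kt_p^k/F(t_p)$. For a finite set
$I\subset\cP$ let
\[
g_I(z)=\sum_mu_{I,m}z^m=\prod_{p\in I}F(w_pz^{|p|}),\qquad
Y_I=\sum_{p\in I}|p|Z_p .
\]
Khintchine's method \cite{K} starts from the identity
\begin{equation}\label{khin}
u_{I,m}=e^{m\sigma}g_I(e^{-\sigma})\,\BP_\sigma(Y_I=m).
\end{equation}

The ratio test owes its role in logic to Compton \cite{Ca,Cb}; see also
\cite{Bur}. A class $\cK$ of finite structures in a finite relational
language is \emph{adequate} if it is closed under disjoint unions and under
taking components. Its unlabelled members then form a multiset. The class has
a first order, or monadic second order, \emph{limit law} if the
$\mu_n$-probability of every sentence of that logic converges. Compton proved
that for multisets of subexponential growth the condition $c_n/c_{n+1}\to1$
is equivalent to a zero-one law. For exponential growth he obtained a limit
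law from the ratio test together with a Tauberian condition on $c_n$.

In applications one knows the $a_j$ and not the $c_n$, so the question is
which parameters $a_j$ give the ratio test and the limit law. For
subexponential multisets there is a good answer. Bateman and Erd\H{o}s
\cite{BE} for $a_j\le1$, and Bell \cite{Bl} for polynomially bounded $a_j$,
proved that $c_n/c_{n+1}\to1$ exactly when the component sizes have greatest
common divisor $1$. For $y>1$ the known conditions are sufficient ones, and
they ask for regularity. Bell and Burris \cite{BB} require that
$a_j/a_{j+1}$ converge. Stark \cite{S} treats logarithmic structures, and
Barbour and Nietlispach \cite{BN} study the components of structures that are
logarithmic on average. Granovsky and Stark \cite{GS} treat the
\emph{expansive} case $\lambda_j\asymp j^{r-1}$, $r>0$, and allow $\lambda_j$
to oscillate between constant multiples of $j^{2r/3+\epsilon-1}$ and
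$j^{r-1}$. The later work \cite{PR} keeps this range. For selections, the
asymptotic formulae of Roth and Szekeres \cite{RS} and of \cite{GSE} assume
power-like growth and a uniform Diophantine estimate.

We will assume only two growth conditions on the partial sums
\[
N(x)=\sum_{j\le x}\lambda_j,\qquad W(x)=\sum_{j\le x}j^2\lambda_j .
\]
A structure is called \emph{broadly expansive} if
\begin{equation}\label{lower}
\liminf_{x\to\infty}\frac{W(x)}{x^2\log\log x}>512
\end{equation}
and if, for every $\epsilon>0$ and all sufficiently large $n$,
\begin{equation}\label{upper}
N\Big(\frac{\epsilon n}{\log N(n)}\Big)\ge\frac{\log N(n)}{\epsilon}.
\end{equation}
Since $N(x)\ge2\int_1^xW(t)t^{-3}dt$, condition (\ref{lower}) implies
\begin{equation}\label{superlog}
N(x)/\log x\to\infty .
\end{equation}
Condition (\ref{upper}) only forbids explosive increases of $N$. If
$\lambda_j$ is polynomially bounded, then $\log N(n)=O(\log n)$, and
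(\ref{upper}) follows from (\ref{superlog}). Thus each of the following
hypotheses makes a structure broadly expansive, as direct substitution shows
in the second case.
\begin{itemize}
\item[(a)] $\lambda_j$ is polynomially bounded, and
$\sum_{x<j\le2x}\lambda_j/\log\log x\to\infty$.
\item[(b)] For some $r>0$ we have
$\liminf x^{-r}\sum_{x<j\le2x}\lambda_j>0$ and
$\log(1+\lambda_j)=o(j^{r/(r+1)})$.
\end{itemize}
Write $\|\cdot\|$ for the distance to the nearest integer. The part played by
the greatest common divisor in \cite{BE,Bl} is taken over by the condition
\begin{equation}\label{aper}
\sum_{j\ge1}\lambda_j\|j\theta\|^2=\infty\quad\mbox{for every }\theta\in(0,1).
\end{equation}

\begin{theorem}\label{ratio}
A broadly expansive multiset, selection or assembly satisfies the ratio test
if and only if (\ref{aper}) holds, with one modification: for selections with
$y=1$, those $\theta$ for which $\|j\theta\|=1/2$ for some $j$ with $a_j>0$
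are exempt from (\ref{aper}). When the ratio test holds, we also have
$\max_{m\le n}u_m\sim u_n$.
\end{theorem}

\begin{theorem}\label{logic}
Let $\cK$ be an adequate class whose unlabelled members form a broadly
expansive multiset, and suppose that the component sizes have greatest common
divisor $1$. The following are equivalent:
\begin{itemize}
\item[(i)] $\cK$ has a first order limit law;
\item[(ii)] $\cK$ has a monadic second order limit law;
\item[(iii)] the ratio test holds;
\item[(iv)] condition (\ref{aper}) holds.
\end{itemize}
Condition (\ref{aper}) also implies a monadic second order limit law for the
selection, and for the assembly, formed from the components of an adequate
class, whenever that structure is broadly expansive.
\end{theorem}

Theorems \ref{ratio} and \ref{logic} contain the ratio limit and the limit
laws of \cite{GS} for $y>1$, since (\ref{aper}) is automatic there. They are
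proved in Sections 3 and 4.

Let $q_A(n)$ be the number of partitions of $n$ into distinct parts from a
set $A$ of positive integers. Taking $y=1$ in Theorem \ref{ratio} gives the
following counterpart of the Bateman--Erd\H{o}s theorem.

\begin{corollary}\label{distinct}
Suppose that $\sum_{a\in A,\,a\le x}a^2/(x^2\log\log x)\to\infty$. Then
$q_A(n+1)/q_A(n)\to1$ if and only if
$\prod_{a\in A}|\cos\pi a\theta|=0$ for every $\theta\in(0,1)$.
\end{corollary}

Condition (\ref{aper}) and the scale $\log\log x$ go back to Cassels
\cite{Cas}. He proved that $q_A(n)>0$ for large $n$ if
$|A\cap(x,2x]|/\log\log x\to\infty$ and $\sum_{a\in A}\|a\theta\|^2=\infty$
for all $\theta\in(0,1)$. Erd\H{o}s conjectured that the factor $\log\log x$
is not needed for this conclusion. Fan \cite{F} recently proved the
conjecture, showing that three elements in each interval $(x,2x]$ suffice.
For the ratio test and for limit laws, however, $\log\log x$ is the true
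threshold.

\begin{theorem}\label{sharp}
Fix one of the three kinds of structure and a number $y\ge1$, with $y>1$ for
multisets. There is a set $A$ with $|A\cap(x,2x]|\asymp\log\log x$ such that
the parameters
\begin{equation}\label{floor}
a_j=\lfloor y^j\rfloor\ \ (j\in A),\qquad a_j=0\ \ (j\notin A)
\end{equation}
satisfy (\ref{upper}) and (\ref{aper}), but the ratio test fails. In the
multiset case, no adequate class with these parameters has a first order
limit law.
\end{theorem}

So the constant in (\ref{lower}) cannot be replaced by $0$. We do not
determine its best value, and logarithmic structures are outside the scope of
our results. Theorem \ref{sharp} is proved in Section 5, where we also show
that $o$ cannot be replaced by $O$ in (b).

For dense parameters the criterion reduces to congruences.

\begin{corollary}\label{dense}
Suppose that $\lambda_j$ is bounded and $N(x)^3/(x^2\log\log x)\to\infty$.
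Then the structure is broadly expansive, and (\ref{aper}) holds if and only
if $\sum_{d\nmid j}\lambda_j=\infty$ for every prime $d$.
\end{corollary}

In \cite{GS} the ratio test is derived from a normal local limit theorem for
the whole sum $\sum_p|p|Z_p$ at the saddle point. This is impossible in our
generality; see Example \ref{spike}. Instead we reveal the components of a
structure from the largest downwards. We stop as soon as the size still to be
filled is a typical value for the sum of the unrevealed components. At that
moment a normal local limit theorem does hold (Section 2). The structures for
which we stop too late are shown to be rare by exchanging one large component
for many small ones. A comparison of this kind underlies the sandwich theorem
of Bell and Burris \cite{BB2}. Our treatment of the minor arcs is in the
spirit of \cite{Cas}, and the passage to logic follows \cite{Cb}.

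\begin{example}\label{bohr}
Consider forests of directed paths whose vertices are coloured with $k\ge2$
colours and whose orders lie in a set $A$. Then $y=k$, and $\lambda_j$ is the
indicator of $A$. Take $A=\{j:\|j\sqrt2\|\le j^{-\gamma}\}$, where
$0<\gamma<1$. The multiples of a quadratic irrational have logarithmic
discrepancy \cite[Ch.~2]{KN}, so every residue class contains
$\asymp x^{1-\gamma}$ elements of $A\cap(x,2x]$. If $\gamma<1/3$, Corollary
\ref{dense} gives a monadic second order limit law. If $\gamma>1/3$, the
series (\ref{aper}) converges at $\theta=\sqrt2-1$. There is then no first
order limit law, although no congruence obstructs one.
\end{example}

\begin{example}
Let $A=\{b_1^kb_2^l:k,l\ge0\}$, where $b_1,b_2\ge2$ are coprime. Birch
\cite{Bi} proved that $q_A(n)>0$ for large $n$. Here $W(x)\asymp x^2\log x$.
If $\|b_i^k\theta\|\to0$, then $b_i^k\theta\in\BZ$ for large $k$, and this
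holds for both $i$ only if $\theta\in\BZ$. Hence $q_A(n+1)/q_A(n)\to1$. The
case $b_1=2$ was proved in \cite{DLW}.
\end{example}

\begin{example}\label{spike}
Let $y>1$ and $a_j=\lceil y^j\rceil$, except that
$a_J=\lceil y^J\exp(J^{2/5})\rceil$ for $J$ in a very sparse sequence. Both
(b), with $r=1$, and (\ref{aper}) hold, so our theorems apply. At
$\sigma=J^{-3/5}$ the number of components of size $J$ is asymptotically
Poisson with mean $1$, while all other sizes contribute only $O(J^{9/5})$ to
the variance of $\sum_p|p|Z_p$. This sum is therefore not asymptotically
normal.
\end{example}

\section{Local asymptotics for truncated expansive structures}

In this section we prove a local limit theorem for $Y_I$. Of the two growth
conditions, only (\ref{lower}) is used. We write $\BT=\BR/\BZ$ and
$e(\alpha)=e^{2\pi i\alpha}$. The letters $c$ and $C$ denote positive
constants that may change from line to line.

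The variable $Z_p$ is geometric with $t_p\le 1/y$, or Bernoulli or Poisson
with $t_p\le1$. Hence
\begin{equation}\label{moments}
\BE Z_p\asymp\BE Z_p^2\asymp\Var Z_p\asymp t_p,\qquad
\BE|Z_p-\BE Z_p|^3\le Ct_p .
\end{equation}
With $s=\sin^2\pi\alpha$, the quantity $|F(te(\alpha))/F(t)|^2$ equals
\[
\Big(1+\frac{4ts}{(1-t)^2}\Big)^{-1},\qquad 1-\frac{4ts}{(1+t)^2},\qquad
e^{-4ts}
\]
in the three cases. In the relevant range it is therefore nonincreasing in
$t$, and
\begin{equation}\label{char}
e^{-Ct\|\alpha\|^2}\le\frac{|F(te(\alpha))|}{F(t)}\le e^{-2t\|\alpha\|^2},
\end{equation}
where $C$ depends only on $y$. For selections with $y=1$ the lower bound is
asserted only for $\|\alpha\|\le4/9$. It follows that the arithmetic
condition of Theorem \ref{ratio}, including its modification, is equivalent to
\begin{equation}\label{Phi}
\Phi(\theta):=\prod_{p\in\cP}\frac{|F(w_pe(|p|\theta))|}{F(w_p)}=0
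\quad\mbox{for every }\theta\in(0,1).
\end{equation}

The first lemma says that
$\Psi_x(\alpha):=\sum_{j<x}\lambda_j\|j\alpha\|^2$ is small on essentially a
bounded number of short arcs.

\begin{lemma}\label{cover}
Assume (\ref{lower}). For all large $x$ and every measurable $G\ge0$ on $\BT$,
\[
\int_\BT e^{-\Psi_x(\alpha)/3}G(\alpha)\,d\alpha\le
C\sup_\Delta\int_\Delta G(\alpha)\,d\alpha ,
\]
where $\Delta$ runs over the arcs of length $1/(2x)$.
\end{lemma}

\begin{proof}
Put $d_k=384\cdot4^k\log k$. By (\ref{lower}) there is $k_*\ge2$ such that
\[
\sum_{l=k_*}^kd_l\le512\cdot4^k\log k\le W(2^k),\qquad k\ge k_* .
\]
So we can choose numbers $\lambda_{j,k}\ge0$, for $k=k_*,k_*+1,\ldots$ in
turn, such that
\[
\lambda_{j,k}=0\ \mbox{ for }j>2^k,\qquad
\sum_k\lambda_{j,k}\le\lambda_j,\qquad \sum_jj^2\lambda_{j,k}=d_k .
\]
Define $\nu_k(\alpha)=(d_k^{-1}\sum_j\lambda_{j,k}\|j\alpha\|^2)^{1/2}$. Then
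$\nu_k(\alpha-\alpha')\le\nu_k(\alpha)+\nu_k(\alpha')$ by Minkowski's
inequality, and $\nu_k(\beta)=|\beta|$ for $|\beta|\le2^{-k-1}$.

Let $2^L<x\le2^{L+1}$. For $S\subset\{k_*,\ldots,L\}$, let $\Omega_S$ consist
of those $\alpha$ for which $S$ is exactly the set of $k\in[k_*,L]$ with
$\nu_k(\alpha)>2^{-k-3}$. On $\Omega_S$ we have
\[
\Psi_x\ge\sum_{k\in S}d_k\nu_k^2\ge6\sum_{k\in S}\log k .
\]
We cover $\Omega_S$ by successively shorter closed arcs, starting with
$2^{k_*+1}$ arcs of length $2^{-k_*-1}$. Suppose that the arcs have length
$2^{-k-1}$. If $k\in S$, we halve each of them. If $k\notin S$, any two points
$\alpha,\alpha'$ of $\Omega_S$ in the same arc satisfy
$|\alpha-\alpha'|=\nu_k(\alpha-\alpha')\le2^{-k-2}$, so each arc can be
replaced by a single arc of half its length. After step $L$ we have
$2^{k_*+1+|S|}$ arcs of length $2^{-L-2}\le1/(2x)$. The lemma follows with
\[
C=2^{k_*+1}\prod_{k\ge k_*}(1+2k^{-2})
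\ge 2^{k_*+1}\sum_S\prod_{k\in S}2k^{-2}. \qedhere
\]
\end{proof}

A set $I\subset\cP$ is a \emph{truncation at $x$} if it contains all types of
size less than $x$ and none of size greater than $x$. Put
$W_I=\sum_{p\in I}w_p|p|^2$.

\begin{lemma}\label{local}
Assume (\ref{lower}) and (\ref{Phi}). Let $I$ be a truncation at $x$, let
$0\le\sigma\le1/x$, and let $M$ and $B^2$ be the mean and variance of $Y_I$
under $\BP_\sigma$. Then $B^2\asymp W_I$ and, as $x\to\infty$,
\[
\sqrt{2\pi B^2}\;\BP_\sigma(Y_I=m)=e^{-(m-M)^2/(2B^2)}+o(1),
\]
uniformly in $I$, $\sigma$ and $m$.
\end{lemma}

\begin{proof}
For $p\in I$ we have $w_p/3\le t_p\le w_p$. So $B^2\asymp W_I\ge W(x-1)$ by
(\ref{moments}), and $x=o(B)$ by (\ref{lower}). The third absolute central
moments of the summands of $Y_I$ add up to $O(xB^2)=o(B^3)$. By Lyapunov's
theorem, the function $\phi(\alpha)=\BE_\sigma e(\alpha Y_I)$ satisfies
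\[
\phi(s/B)\,e(-sM/B)\to e^{-2\pi^2s^2}
\]
uniformly for bounded $s$. By Fourier inversion it remains to show that
\[
\lim_{H\to\infty}\limsup_{x\to\infty}\ \sup_{I,\sigma}\
B\int_{\|\alpha\|\ge H/B}|\phi(\alpha)|\,d\alpha=0 .
\]
Writing $|\phi|=|\phi|^{3/4}|\phi|^{1/4}$, we see that this follows from the
two estimates
\begin{equation}\label{two}
\int_\BT|\phi|^{3/4}\le\frac CB,\qquad
\sup_{\|\alpha\|\ge H/B}|\phi(\alpha)|\le e^{-cH^2}+o(1).
\end{equation}

Put $\Psi(\alpha)=\sum_{p\in I}t_p\||p|\alpha\|^2$. Then
$|\phi|\le e^{-2\Psi}$ by (\ref{char}), and $\Psi\ge\Psi_x/3$. Moreover,
\begin{equation}\label{quad}
\Psi(\beta)\ge W_I\beta^2/3\quad\mbox{for }|\beta|\le1/(2x).
\end{equation}
Let $\Delta$ be a closed arc of length $1/(2x)$, and let $\alpha_0$ minimize
$\Psi$ on $\Delta$. By Minkowski's inequality and (\ref{quad}),
\[
4\Psi(\alpha)\ge\Psi(\alpha-\alpha_0)\ge W_I|\alpha-\alpha_0|^2/3,\qquad
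\alpha\in\Delta .
\]
Hence $\int_\Delta e^{-\Psi/2}\le C/B$. Since
$|\phi|^{3/4}\le e^{-\Psi_x/3}e^{-\Psi/2}$, Lemma \ref{cover} gives the first
estimate in (\ref{two}).

For the second, fix a small $\delta>0$. If $H/B\le|\alpha|\le1/(2x)$, we use
(\ref{quad}). If $1/(2x)<|\alpha|\le\delta$, put $z=1/(2|\alpha|)<x$. Then
$\Psi(\alpha)\ge W(z)/(12z^2)$, which by (\ref{lower}) is as large as we
please when $\delta$ is small. Finally, let $\Phi_J$ be the part of the
product (\ref{Phi}) with $|p|\le J$. By Dini's theorem, $\Phi_J\to0$
uniformly on $\delta\le|\alpha|\le1/2$ as $J\to\infty$. For fixed $J$ we have
$|\phi|\le\Phi_J+o(1)$ uniformly, because $\sigma\to0$. So $\phi\to0$
uniformly on this last range.
\end{proof}

\section{Ratio asymptotics for expansive multisets and selections}

In this section we prove Theorem \ref{ratio} and Corollary \ref{dense}. In
Lemmas \ref{stages}--\ref{rare} we assume (\ref{lower}), (\ref{upper}) and
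(\ref{Phi}).

List the types in order of nondecreasing size. For $k\ge1$ let $I_k$ be the
shortest initial segment of the list with total weight at least $k$, and let
$x_k$ be the largest size in $I_k$. Put $I_0=\emptyset$ and $x_0=1$. Then
$I_k$ is a truncation at $x_k$, its weight is less than $k+1$, and
$I_k\setminus I_{k-1}$ has weight less than $2$. We abbreviate $Y_{I_k}$,
$W_{I_k}$, $u_{I_k,m}$ and $g_{I_k}(1)$ to $Y_k$, $W_k$, $u_{k,m}$ and $g_k$.
For a configuration $\eta$ we write $Y_k(\eta)=\sum_{p\in I_k}|p|\eta_p$.
Define
\[
M_k=\BE_0Y_k,\qquad T_k=\BE_{1/x_k}Y_k .
\]
The numbers $T_k$ will be the stopping thresholds. By (\ref{moments}) we have
$T_k\ge ck$.

\begin{lemma}\label{stages}
We have $M_k-M_{k-1}\le Cx_k$ and $M_k-T_k\ge cW_k/x_k$. As $k\to\infty$,
\[
x_{k+1}^2=o(W_k),\qquad x_k=e^{o(k)},\qquad W_k=e^{o(k)},\qquad
N(M_k)=e^{o(k)} .
\]
\end{lemma}

\begin{proof}
The first inequality follows from (\ref{moments}). So does the second, since
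$M_k-T_k=\int_0^{1/x_k}\Var_\sigma Y_k\,d\sigma$. Next,
$W_k\ge W(x_{k+1}-1)-2x_{k+1}^2$, so $x_{k+1}^2=o(W_k)$ by (\ref{lower}). By
the definition of $I_k$ we have $N(x_k-1)<k$. Hence $\log x_k=o(k)$ by
(\ref{superlog}), and $W_k\le(k+1)x_k^2=e^{o(k)}$.

Finally, $M_k\le n_k:=C_1kx_k$ for a suitable integer $C_1$. Suppose that
$L_k:=\log N(n_k)\ge\delta k$ for some $\delta>0$ and infinitely many $k$.
Take $0<\epsilon<\delta/C_1$. For these $k$ we have
$\epsilon n_k/L_k<x_k$, so
\[
N(\epsilon n_k/L_k)<k\le L_k/\delta<L_k/\epsilon .
\]
This contradicts (\ref{upper}).
\end{proof}

\begin{lemma}\label{window}
As $k\to\infty$, uniformly for $T_k\le m\le M_{k+1}$ and $h\ge0$,
\begin{equation}\label{smooth}
u_{k,m-1}\sim u_{k,m},\qquad u_{k,m-h}\le(1+o(1))\,u_{k,m}.
\end{equation}
If $m=M_k+O(x_{k+1})$ and $k$ is large, then
\begin{equation}\label{centre}
u_{k,m}\ge cg_k/\sqrt{W_k}.
\end{equation}
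Consequently $u_n\to\infty$.
\end{lemma}

\begin{proof}
For (\ref{smooth}), choose $\sigma\in[0,1/x_k]$ with
$\BE_\sigma Y_k=\min(m,M_k)$. By Lemma \ref{stages},
$m-\BE_\sigma Y_k=O(x_{k+1})=o(\sqrt{W_k})$. Lemma \ref{local} then shows that
$\BP_\sigma(Y_k=m)$, $\BP_\sigma(Y_k=m-1)$ and $\max_l\BP_\sigma(Y_k=l)$ are
asymptotically equal. Now apply (\ref{khin}). The same argument with
$\sigma=0$ gives (\ref{centre}).

Given $n$, choose $k$ with $M_k\le n<M_{k+1}$. Since $F(t)\ge2^t$ for
$0\le t\le1$, we have $g_k\ge2^k$. Therefore
$u_n\ge u_{k,n}\ge2^ke^{-o(k)}$.
\end{proof}

Now fix an integer $k_0\ge1$. Call a configuration $\zeta$ \emph{low} if
$Y_l(\zeta)<T_l$ for every $l>k_0$. The next two lemmas show that low
configurations are negligible. The constants in them may depend on $k_0$.

\begin{lemma}\label{deviation}
For $k>k_0$ let $E_k$ be the event that $Y_l<T_l$ for all $k_0<l\le k$. Then
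$\BP_0(E_k)\le Ce^{-ck}$.
\end{lemma}

\begin{proof}
For $p\in I_l\setminus I_{l-1}$ put $b_p=|p|/x_l\le1$. Let
\[
X=\sum_{p\in I_k}b_pZ_p,\qquad Q=\sum_{p\in I_k}w_pb_p^2 .
\]
We have $b_p\ge1/2$ unless $x_l>2x_{l-1}$, and the latter happens for at most
$\log_2x_k=o(k)$ indices $l\le k$. Hence $Q\ge k/5$ for large $k$.

Summation by parts gives $X=\sum_{l=1}^k\gamma_lY_l$, where
$\gamma_l=1/x_l-1/x_{l+1}$ for $l<k$ and $\gamma_k=1/x_k$. On $E_k$ we have
$M_l-Y_l\ge cW_l/x_l$ for $k_0<l\le k$, by Lemma \ref{stages}, and
$Y_l<T_{k_0+1}$ for $l\le k_0$. Also
\[
\sum_{l=i}^k\frac{\gamma_l}{x_l}\ge\frac1{2x_i^2},\qquad 1\le i\le k,
\]
because $\gamma_l/x_l\ge(x_l^{-2}-x_{l+1}^{-2})/2$ for $l<k$. Thus, on $E_k$,
\[
\BE_0X-X\ge c\sum_{l=1}^k\frac{\gamma_lW_l}{x_l}-C\ge\frac c2\,Q-C .
\]
The inequality $e^{-v}\le1-v+v^2/2$, $v\ge0$, and (\ref{moments}) give
$\BE_0\,e^{s(\BE_0X-X)}\le e^{Cs^2Q}$ for $s>0$. Markov's inequality with a
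small fixed $s$ completes the proof.
\end{proof}

\begin{lemma}\label{rare}
For each fixed integer $b\ge0$, the total weight of the low configurations of
size $n-b$ is $o(u_n)$.
\end{lemma}

\begin{proof}
Let $J_0>b$ be large. The configurations of size $n-b$ in which every
component has size at most $J_0$ have total weight $o(1)$, since this weight
is a term of a convergent series. As $u_n\to\infty$, they can be ignored.

Let $\zeta$ be any other low configuration of size $n-b$. Choose a component
$p$ of $\zeta$ with $J:=|p|>J_0$, and let $p\in I_{l+1}\setminus I_l$. Put
$D_k=M_k-Y_k(\zeta)$. If $J_0$ is large, then so is $l$, and Lemma
\ref{stages} gives
\[
D_l>M_l-T_l\ge cW_l/x_l\ge2x_{l+1}\ge J+b .
\]
Let $k\le l$ be the least index with $D_k\ge J+b$. We have $D_0=0$ and
$D_k-D_{k-1}\le Cx_k$. Therefore $m:=Y_k(\zeta)+J+b$ satisfies
\begin{equation}\label{mrange}
M_k-Cx_k\le m\le M_k .
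\end{equation}
In particular $J_0<J\le M_k$. So $k\ge k_1$, where $k_1$ depends only on
$J_0$ and tends to infinity with it. We may assume $k_1>k_0$.

Split $\zeta$ into its restriction $\xi$ to $I_k$, one copy of $p$, and a
remainder $\eta$ supported outside $I_k$. Then $|\eta|=n-m$, and
$w(\zeta)\le w(\xi)w_pw(\eta)$ by (\ref{remove}). The data $(k,\xi,p,\eta)$
determine $\zeta$. For a given $k$ we sum over the three parts separately.
The possible $\xi$ have total weight at most $g_k\BP_0(E_k)$. The possible
$p$ have total weight at most $N(M_k)$. For $\eta$ we use the identity
\[
u_n=\sum_\eta w(\eta)\,u_{k,n-|\eta|},
\]
in which $\eta$ runs over all configurations supported outside $I_k$. By
(\ref{centre}), those $\eta$ for which $m=n-|\eta|$ satisfies (\ref{mrange})
have total weight at most $C\sqrt{W_k}\,u_n/g_k$.

By Lemmas \ref{stages} and \ref{deviation}, the total weight of the
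configurations $\zeta$ is therefore at most
\[
Cu_n\sum_{k\ge k_1}\sqrt{W_k}\,N(M_k)\,\BP_0(E_k)
\le Cu_n\sum_{k\ge k_1}e^{-ck+o(k)} .
\]
The constants do not depend on $n$ or $J_0$, and the last sum tends to $0$ as
$J_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ratio}]
Assume (\ref{Phi}), and let $\epsilon>0$. Choose $k_0$ so that both relations
in (\ref{smooth}) hold with relative error at most $\epsilon$ for all
$k>k_0$. Given $n$, define for a configuration $\eta$ of any size
\[
R_k(\eta)=n-\sum_{p\notin I_k}|p|\eta_p .
\]
This is nondecreasing in $k$ and at most $n$. Let $\tau(\eta)$ be the largest
$k>k_0$ with $R_k(\eta)\ge T_k$, and let $\tau(\eta)=k_0$ if there is no such
$k$. Whether $\tau(\eta)=k$ depends only on the part of $\eta$ outside $I_k$.
Let $\cT_k$ be the set of configurations $\zeta$ supported outside $I_k$ with
$\tau(\zeta)=k$. Classifying the configurations of size $n-h$ by the value of
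$\tau$, we obtain for every $h\ge0$
\begin{equation}\label{tree}
u_{n-h}=\sum_{k\ge k_0}\ \sum_{\zeta\in\cT_k}w(\zeta)\,u_{k,n-|\zeta|-h}.
\end{equation}
Coefficients with a negative index are zero. Note that the sets $\cT_k$
depend on $n$ but not on $h$.

Consider a nonzero term with $k=k_0$, and put $b=n-|\zeta|\ge0$. For $l>k_0$
we have $b+Y_l(\zeta)=R_l(\zeta)<T_l$. So $\zeta$ is low and $b<T_{k_0+1}$.
Since $u_{k_0,m}\le g_{k_0}$ for all $m$, Lemma \ref{rare} shows that the
terms with $k=k_0$ add up to $o(u_n)$, uniformly in $h$.

For $k>k_0$ and $\zeta\in\cT_k$, the number $m=n-|\zeta|=R_k(\zeta)$ satisfies
\[
T_k\le m\le R_{k+1}(\zeta)<T_{k+1}\le M_{k+1}.
\]
So (\ref{smooth}) applies to each remaining term of (\ref{tree}). Comparing
with the case $h=0$, we get
\[
|u_{n-1}-u_n|\le(\epsilon+o(1))u_n,\qquad
\max_{h\ge0}u_{n-h}\le(1+\epsilon+o(1))u_n .
\]
As $\epsilon$ is arbitrary, the ratio test and the last assertion of the
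theorem follow.

Conversely, suppose that $u_{n-1}\sim u_n$. Condition (\ref{upper}) forces
$\log N(n)=o(n)$, since $N$ vanishes on $[0,1)$. Together with
$N(x)\to\infty$, this shows that $g$ has radius of convergence $1$ and that
$g(\rho)\to\infty$ as $\rho\uparrow1$. Hence
\[
|1-\rho e(\theta)|\,|g(\rho e(\theta))|\le\sum_n|u_n-u_{n-1}|\rho^n=o(g(\rho)).
\]
On the other hand $|g(\rho e(\theta))|\ge\Phi(\theta)g(\rho)$, by the
monotonicity noted before (\ref{char}). Thus $\Phi(\theta)=0$ for
$0<\theta<1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dense}]
Let $\lambda_j\le\Lambda$. The sizes $j\le N(x)/(2\Lambda)$ carry weight at
most $N(x)/2$, so $W(x)\ge N(x)^3/(8\Lambda^2)$. This gives (\ref{lower}),
and (\ref{upper}) follows because $\lambda_j$ is bounded.

Let $\theta$ be irrational, and let $d$ be the denominator of one of its
convergents. The points $j\theta$, $1\le j\le d$, are $1/(2d)$-separated in
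$\BT$. So at most $4\delta d+1$ of them satisfy $\|j\theta\|\le\delta$.
Taking $\delta=N(d)/(16\Lambda d)$ gives, for large $d$,
\[
\sum_{j\le d}\lambda_j\|j\theta\|^2\ge\delta^2N(d)/2=cN(d)^3/d^2\to\infty .
\]
If $\theta$ is rational with denominator $d\ge2$, the series (\ref{aper})
diverges exactly when $\sum_{d\nmid j}\lambda_j=\infty$. This holds for all
$d\ge 2$ if and only if it holds for all primes.
\end{proof}

\section{Logical limit laws for expansive multisets}

In this section we prove Theorem \ref{logic}. We need one result from logic,
due to Compton (\cite[Section 2]{Cb}; see also \cite[Chapter 6]{Bur}). For
every monadic second order sentence $\varphi$ there are an integer $t$ and a
finite partition $\cP=\cP_1\cup\cdots\cup\cP_s$ of the component types with
the following property. The truth of $\varphi$ in a member of $\cK$ with
configuration $\eta$ depends only on the numbers
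\begin{equation}\label{counts}
\min\Big(t,\sum_{p\in\cP_i}\eta_p\Big),\qquad 1\le i\le s .
\end{equation}

\begin{lemma}\label{fo}
Suppose that the unlabelled members of an adequate class have a first order
limit law, that the component sizes have greatest common divisor $1$, and
that $g$ has radius of convergence $1$. Then the ratio test holds.
\end{lemma}

\begin{proof}
We have $c_n>0$ for large $n$. Let $p$ be a type of size $j$. The statement
that some component is isomorphic to $p$ is first order, and its probability
is $c_{n-j}/c_n$. So $u_{n-j}/u_n$ has a limit $\ell$. The radius of
convergence of $g$ is then $\ell^{1/j}$, whence $\ell=1$. The integers $j$
with $u_{n-j}/u_n\to1$ form a group containing all component sizes, so $1$ is
among them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{logic}]
Clearly (ii) implies (i). Lemma \ref{fo} shows that (i) implies (iii), and
Theorem \ref{ratio} shows that (iii) implies (iv). It remains to derive the
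monadic second order limit law from (\ref{aper}), which we do for all three
kinds of structure.

Let $I\subset\cP$ be finite, and let $u'_n$ be the coefficients of $g/g_I$.
Deleting $I$ changes $N$ and $W$ by bounded amounts, and it preserves
(\ref{lower}), (\ref{upper}) and (\ref{aper}). By Theorem \ref{ratio}, the
ratios $u'_{n-m}/u'_n$ tend to $1$ for fixed $m$, and are at most $2$ for all
$m\ge0$ when $n$ is large. Dominated convergence gives
$u_n=\sum_mu_{I,m}u'_{n-m}\sim g_I(1)u'_n$. So a configuration $\xi$ on $I$
occurs with $\mu_n$-probability
\[
w(\xi)\,u'_{n-|\xi|}/u_n\to w(\xi)/g_I(1).
\]
That is, the law of $(\eta_p)_{p\in I}$ under $\mu_n$ converges to the law of
$(Z_p)_{p\in I}$ under $\BP_0$. Moreover, (\ref{remove}) and Theorem
\ref{ratio} show that, for large $n$ and all $p$,
\begin{equation}\label{tight}
\mu_n(\eta_p\ge1)\le w_pu_{n-|p|}/u_n\le2w_p .
\end{equation}

Given $\varphi$ and $\epsilon>0$, choose a finite set $I$ as follows. If
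$\cP_i$ has finite total weight, we require $\cP_i\setminus I$ to have weight
less than $\epsilon$. If $\cP_i$ has infinite total weight, we require
$\BP_0(\sum_{p\in\cP_i\cap I}Z_p<t)<\epsilon$, which is possible by the
Borel--Cantelli lemma. By (\ref{tight}) and the convergence just proved, for
large $n$ the numbers (\ref{counts}) are unchanged by restricting the sums to
$I$, except with $\mu_n$-probability at most $2s\epsilon$. The same holds for
$(Z_p)$ under $\BP_0$. Letting $\epsilon\to0$, we see that the vector
(\ref{counts}) converges in law to the corresponding vector for $(Z_p)$.
Hence the probability of $\varphi$ converges.
\end{proof}

\section{Multisets and selections that fail the ratio test}

In this section we prove Theorem \ref{sharp}. All structures considered in
the proof have parameters (\ref{floor}), so that $1/2\le\lambda_j\le1$ on the
set of allowed sizes. We first build a structure whose coefficients have
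isolated peaks. We then add sizes that enforce (\ref{aper}) without
destroying the peaks.

Let $\delta>0$ be small, and put $\kappa_k=\lceil\delta\log k\rceil$. Choose
$k_*\ge2$ so that $\kappa_k3^{1-2k}\le1/100$ for $k\ge k_*$. Let $A_0$
consist of the numbers
\[
a=b\,3^i+r\,3^{(k-1)^2},\qquad k\ge k_*,\quad k^2\le i<(k+1)^2,\quad
b\in\{1,5\},\quad 0\le r\le\kappa_k .
\]
All of them are multiples of $3$. They lie in clusters of relative width at
most $1/100$ that start at the points $b\,3^i$, and consecutive large
starting points have ratio $5/3$ or $9/5$. Hence
$|A_0\cap(x,2x]|\asymp\log\log x$. Let $v_n$ and $\Phi^{0}$ be the quantities
$u_n$ and $\Phi$ for the set $A_0$.

\begin{lemma}\label{singular}
If $\delta$ is small enough, then $\sum_m\Phi^0(3^{-m^2})^2=\infty$.
\end{lemma}

\begin{proof}
Let $\theta=3^{-m^2}$, where $m\ge k_*$. The elements with $k>m$ have
$a\theta\in\BZ$. The $O(m\kappa_m)$ elements with $k=m$ have
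$\|a\theta\|\le\kappa_m3^{1-2m}$. For $k<m$ we have
$a\theta=(b+\epsilon)3^{i-m^2}$ with $0\le\epsilon\le1/100$ and $i<m^2$.
These elements satisfy $\|a\theta\|\le4/9$, and they contribute at most
$4(\kappa_m+1)$ to $\sum_a\|a\theta\|^2$. By (\ref{char}),
$\Phi^0(\theta)^2\ge c\,m^{-C\delta}$, where $C$ depends only on $y$. Take
$\delta\le1/C$.
\end{proof}

The set $A_0$ satisfies (\ref{superlog}). For $\rho=1-1/x$ and $x\ge2$ we have
$\sum_nv_n\rho^n\ge2^{N(x)/4}$, so $v_n$ is unbounded. There are therefore
infinitely many $n$ with $v_n=\max_{m\le n}v_m>0$. By a diagonal argument we
choose an infinite set $\mathcal N$ of such $n$ along which
\[
v_{n-m}/v_n\to\omega(m)\in[0,1]\qquad\mbox{for every }m\ge0 .
\]
Since $v$ is supported on the multiples of $3$, we have $\omega(1)=0$.

\begin{lemma}\label{meanzero}
$X^{-1}\sum_{0\le m<X}\omega(m)\to0$ as $X\to\infty$.
\end{lemma}

\begin{proof}
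Let $D$ be a power of $3$. The set $I$ of types whose size is not divisible
by $D$ is finite. Write $v_n=\sum_lu_{I,l}v'_{n-l}$, where $v'$ is supported
on the multiples of $D$ and $0\le v'_n\le v_n$. Pass to a subsequence of
$\mathcal N$ on which $n$ has a fixed residue $n_0$ modulo $D$ and
$v'_{n-m}/v_n\to\omega'(m)\in[0,1]$ for every $m\ge0$. Then $\omega'(m)=0$
unless $m\equiv n_0\pmod D$. By dominated convergence,
$\omega(m)=\sum_lu_{I,l}\,\omega'(m+l)$. For $\theta\in D^{-1}\BZ$ it follows
that
\[
\hat\omega_X(\theta):=\frac1X\sum_{m<X}\omega(m)e(m\theta)
=e(n_0\theta)\,g_I(e(-\theta))\,\frac1X\sum_{m<X}\omega'(m)+o(1).
\]
For these $\theta$ we have $|g_I(e(-\theta))|=\Phi^0(\theta)g_I(1)$, and hence
\[
|\hat\omega_X(\theta)|=\Phi^0(\theta)\,\hat\omega_X(0)+o(1).
\]
Bessel's inequality gives $\sum_{d=0}^{D-1}|\hat\omega_X(d/D)|^2\le1$ when
$D$ divides $X$. Therefore
\[
\limsup_{X\to\infty}\hat\omega_X(0)^2\le
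\Big(\sum_{d=0}^{D-1}\Phi^0(d/D)^2\Big)^{-1}.
\]
By Lemma \ref{singular} the right side tends to $0$ as $D\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We choose inductively sizes $j_1<j_2<\cdots$, with $j_l\equiv1\pmod{3^l}$ and
$j_{l+1}>2j_l$, and put $A=A_0\cup\{j_1,j_2,\ldots\}$. Let $\beta^{(l)}_m$ be
the coefficients of the product of the factors of $g$ that belong to the
sizes $j_1,\ldots,j_l$. They are summable, and $\beta_0^{(l)}=1$. Put
\[
\Gamma_l=\sum_{m\ge0}\beta^{(l)}_m\,\omega(m+1),\qquad
\mbox{so that }\ \Gamma_0=\omega(1)=0 .
\]
Suppose that $j_1,\ldots,j_{l-1}$ have been chosen. For large $j$ we have
$F(2y^{-j})^{\lfloor y^j\rfloor}\le e^4$, so the coefficient of $z^{sj}$ in
the factor belonging to size $j$ is at most $e^42^{-s}$. The choice $j_l=j$
thus gives
\[
\Gamma_l-\Gamma_{l-1}\le
e^4\sum_{s\ge1}\sum_{m\ge0}2^{-s}\beta^{(l-1)}_m\,\omega(m+sj+1).
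\]
By Lemma \ref{meanzero} and dominated convergence, the average of the right
side over $j\le X$ tends to $0$. So there are arbitrarily large
$j\equiv1\pmod{3^l}$ for which it is less than $2^{-l-2}$. We take one of
them as $j_l$. In this way $\Gamma_l<1/4$ for all $l$.

Let $u^{(l)}_n$ be the coefficients for the set $A_0\cup\{j_1,\ldots,j_l\}$.
Then $u^{(l)}_n\ge v_n$, and $u^{(l)}_{n-1}/v_n\to\Gamma_l$ along
$\mathcal N$. So we can pick $n_l\in\mathcal N$, $n_l>j_l$, with
$u^{(l)}_{n_l-1}\le u^{(l)}_{n_l}/2$. We require $j_{l+1}>n_l$. The
coefficients for $A$ then satisfy $u_{n_l-1}\le u_{n_l}/2$ and $u_{n_l}>0$
for every $l$, and the ratio test fails.

We still have $|A\cap(x,2x]|\asymp\log\log x$. Condition (\ref{upper}) holds
because $\lambda_j\le1$ and (\ref{superlog}) holds. To check (\ref{aper}),
suppose that the series converges at $\theta$. Since $A$ contains all large
powers of $3$, we have $\|3^i\theta\|\to0$, so $3^i\theta\in\BZ$ for some
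$i$. Then $\|j_l\theta\|=\|\theta\|$ for $l\ge i$, which forces
$\theta\in\BZ$. Finally, $A$ has greatest common divisor $1$ and $g$ has
radius of convergence $1$. In the multiset case Lemma \ref{fo} therefore
rules out a first order limit law.
\end{proof}

\begin{remark}
The upper bound in (b) is sharp as well. Let $y>1$, $r>0$ and
$a_j=\lceil j^{r-1}y^j\rceil$. The inequality
$u_n\le e^{n\sigma}g(e^{-\sigma})$, with $\sigma=n^{-1/(r+1)}$, gives
$u_n\le\exp(C_2n^{r/(r+1)})$ for a constant $C_2$. Changing finitely many
$a_j$ multiplies this bound by a constant. Now raise $a_J$ to
$\lceil y^J\exp(2C_2J^{r/(r+1)})\rceil$ for $J$ in a sufficiently sparse
sequence. Since $u_J\ge\lambda_J$, we get $u_{J-1}/u_J\to0$ along this
sequence, although (\ref{lower}) and (\ref{aper}) hold and
$\log(1+\lambda_j)=O(j^{r/(r+1)})$.
\end{remark}

\end{document}
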